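# Exact Stability Thresholds and Lifetimes for Constant-Energy Monte Carlo in the Hamiltonian Mean Field Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of constant-energy Monte Carlo dynamics for the Hamiltonian Mean Field (HMF) model. The algorithm is the heat-bath version, with the Jacobian required by detailed balance, of the single-rotator move used by Pluchino, Andronico and Rapisarda to estimate that homogeneous states become unstable below $U\sim0.68$. It carries a bias $e^{-\lambda K}$ on the kinetic energy, their choice being $\lambda=2$. In the first part we prove that the limiting energy is $U_\lambda=\frac12+\frac1{2(2+\lambda)}$. Above it the homogeneous Maxwellian survives for a time exponential in $N$. Below it no initial state of bounded density stays unmagnetized for more than $O(N)$ sweeps. In the second part we show that the lifetime of a smooth homogeneous state $f(p)$ is governed by $I_\lambda=1+\frac\lambda2+\frac12\int f'(p)\,dp/p$, which is the Vlasov stability index when $\lambda=0$. The lifetime is $\log N/(2|I_\lambda|)$ sweeps to leading order if $I_\lambda<0$. It is of exact order $N$ sweeps if $I_\lambda>0$, $I_\lambda\ne1$ and $f$ is not Maxwellian.

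*Keywords:* Hamiltonian Mean Field model; quasi-stationary states; Monte Carlo dynamics; Vlasov stability.

## 1. Introduction

The HMF model [1] describes $N$ globally coupled rotators with angles $\theta_i$, momenta $p_i$ and spins $s_i=(\cos\theta_i,\sin\theta_i)$. In terms of the magnetization $m=N^{-1}\sum_i s_i$ and its modulus $M$, the Hamiltonian is

$$H=K+\frac N2(1-M^2),\qquad K=\sum_{i=1}^N\frac{p_i^2}{2}.\tag{1}$$

The energy density $U=H/N$ and the temperature $T=2K/N$ are thus related by $T=2U-1+M^2$. At equilibrium the system is magnetized for $U<U_c=3/4$. Molecular dynamics nevertheless finds long-lived quasi-stationary states (QSS) with $M\simeq0$ below $U_c$ [2].

Yamaguchi et al. [3] explained these states through the Vlasov equation. A homogeneous state with an even, single-humped momentum distribution $f$ is stable when

$$I_0=1+\frac12\int\frac{f'(p)}p\,dp>0.\tag{2}$$

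This gives the thresholds $3/4$ for the Maxwellian and $7/12$ for the water-bag. The latter also follows from the response of uncoupled pendula to a fixed field [4]. Anteneodo and Vallejos [5] evaluated (2) on measured profiles and found a change of sign near $U=0.68$. Pluchino, Andronico and Rapisarda [6] then proposed a Monte Carlo test, in which one rotator at a time is moved at constant energy with a bias towards low temperature. With $N=1000$ they saw the homogeneous branch end near the same energy, and read this as a confirmation of the Vlasov analysis.

Later work has concentrated on lifetimes. Under Hamiltonian dynamics, unstable states relax in a time of order $\log N$ [7], while kinetic theory predicts order $N^2$ for stable homogeneous states [8]. The rigorous estimates of Caglioti and Rousset [9] are lower bounds by a power of $N$. Collisional thermalization has been derived for a tagged particle in a simplified hierarchy [10]. For stochastic dynamics, Gupta and Mukamel [11] found by kinetic arguments and simulation that energy-conserving three-body collisions destroy the algebraic growth of the lifetime. We know of no proof that a constant-energy Monte Carlo chain detects the criterion (2). Nor do we know of matching upper and lower bounds on the lifetime of a stable QSS under an energy-conserving dynamics of this model.

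This paper supplies both, in two parts. Section 2 defines the algorithm and determines its limiting energy. Section 3 determines the lifetime of an individual homogeneous state, and shows that without bias it switches from order $\log N$ to order $N$ exactly where (2) changes sign. The theorems concern the heat-bath chain defined below. We make no claim about the Hamiltonian flow, or about the rule of [6] without its Jacobian.

## 2. Heat-bath Monte Carlo at constant energy

### 2.1 The algorithm

The sign of $p$ plays no role, so we describe a rotator by $z=(\theta,u)$ with $u=p^2/2$. Fix $\lambda\ge0$ and put

$$w(u)=u^{-1/2}e^{-\lambda u}\,\mathbf 1_{u>0},\qquad \pi(dz)=w(u)\,du\,\frac{d\theta}{2\pi},\qquad h_b(z)=u-b\cdot s\quad(b\in\mathbb R^2).$$

Then $\Pi=\pi^{\otimes N}$ is, up to a constant, the Liouville measure weighted by $e^{-\lambda K}$. One step of the chain $X_n$ is as follows.

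1. Choose $k$ uniformly. Compute the field $b_k=m-s_k/N$ of the other rotators and the level $h=h_{b_k}(z_k)$.
2. Draw a new angle $\theta'$, with spin $s'$, from the density proportional to $w(h+b_k\cdot s')$.
3. Set $u'=h+b_k\cdot s'$.

On the null set $h=\pm|b_k|$ nothing is done. A *sweep* is $N$ steps. Since $H-h_{b_k}(z_k)$ does not depend on $z_k$, the energy is conserved exactly. A step changes $m$ by at most $2/N$ and $u_k$ by at most $2|b_k|$.

The move of [6] runs along the same level curve. It changes $p_k$, accepts with probability $\min(1,e^{-2\Delta K})$, and solves for the angle. With symmetric increments and a fair choice between the two solutions, it is reversible for $e^{-p^2}dp$ along the curve. The measure induced there by $e^{-2K}\delta(H-NU)$ is instead $e^{-p^2}dp/|\partial_\theta h_{b_k}|$. Our step with $\lambda=2$ restores this Jacobian and samples the resulting law directly.

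Let a bar denote the uniform average over $\theta'$. The move in a field $b$ acts on functions by

$$P_bG(z)=\frac{\overline{G(\theta',h+b\cdot s')\,w(h+b\cdot s')}}{\overline{w(h+b\cdot s')}},\qquad h=h_b(z).\tag{3}$$

This is the conditional expectation under $\pi$ given $h_b$. Hence the update $Q_k$ of rotator $k$ is an orthogonal projection in $L^2(\Pi)$, and the chain is reversible for $\Pi$. Its Dirichlet form per sweep is

$$\mathcal E(g)=\sum_{k=1}^N\|g-Q_kg\|_2^2 .$$

Let $a(u)$ be smooth, bounded together with its derivatives, and zero near $u=0$. For small $b$, formula (3) shows that $P_b(as)$ is smooth in $b$, with

$$P_0(as)=0,\qquad \nabla_bP_b(as)=(\mathcal Da)(u)\,\mathrm{Id}+O(|b|),\qquad \mathcal Da=\frac{(aw)'}{2w}.\tag{4}$$

We also have, for $|b|\le1$,

$$|P_bs|\le \frac{C|b|}{\min(u,1)}.\tag{5}$$

This is trivial if $\min(u,1)\le4|b|$. Otherwise $\log w$ varies by $O(|b|/\min(u,1))$ along the level curve.

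We write $\mu=N^{-1}\sum_i\delta_{z_i}$ for the empirical measure, $\mu(G)$ for the integral of $G$, and $\mu_n,m_n,M_n$ for the values at step $n$. Positive constants $c,C$ never depend on $N$, which is taken large.

A *regular homogeneous state* is a probability measure $\nu=e^{-\psi(u)}\pi$ with $\nu(u)<\infty$, where $\psi$ is smooth on $[0,\infty)$ and its derivatives of every positive order are bounded. Its momentum density is $f(p)\propto e^{-\lambda u-\psi(u)}$. Examples are Maxwellians, $q$-Gaussians with $1<q<5/3$, and Fermi–Dirac profiles, which approximate the water-bag. We define

$$\beta=\nu(\psi'),\qquad I_\lambda=1-\frac\beta2=1+\frac\lambda2+\frac12\int\frac{f'(p)}p\,dp .\tag{6}$$

An integration by parts gives $\nu(\mathcal Da)=\frac12\nu(a\psi')$.

Let $d(\mu,\nu)$ be the supremum of $|\mu(G)-\nu(G)|$ over 1-Lipschitz functions with $|G|\le1$. It metrizes weak convergence. We measure lifetimes in sweeps by

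$$\tau_\delta=\frac1N\min\{n:\ d(\mu_n,\nu)>\delta\},\qquad \sigma_\delta=\frac1N\min\{n:\ M_n>\delta\}.$$

Since $M\le d(\mu,\nu)$, we have $\tau_\delta\le\sigma_\delta$.

### 2.2 The limiting energy

**Theorem 1.** *Let*

$$U_\lambda=\frac12+\frac1{2(2+\lambda)}.$$

*(a) For every $U<U_\lambda$ and $A<\infty$ there are $\delta,C>0$ with the following property. If the initial law is supported in $\{H\le NU\}$ and has density at most $A^N$ with respect to $\Pi$, then for every $n_0$*

$$\mathbb P\big(M_n\le\delta\ \text{ for all } n_0\le n\le n_0+CN^2\big)\le e^{-N}.$$

*(b) Let $U>U_\lambda$, and draw the rotators independently from the homogeneous Maxwellian $\nu$ of temperature $2U-1$. For every $\delta>0$ there is $c>0$ such that $\mathbb P(\tau_\delta\le e^{cN})\le e^{-cN}$.*

Thus $U_0=3/4$ and $U_2=5/8$. Part (a) assumes neither smoothness nor homogeneity of the initial state. The proof uses two lemmas, both needed again in Section 3. The first transfers concentration estimates from time zero to later times, through an identity of Jarzynski type [12].

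**Lemma 1.** *Start the chain from $\nu^{\otimes N}$, with $\nu$ regular, and put $y_n=\mu_n(\psi)-\mu_0(\psi)$. For every $W\ge0$,*

$$\mathbb E\big[W(X_n)e^{-Ny_n}\big]=\int W\,d\nu^{\otimes N}.\tag{7}$$

*Let $0<\eta<1$ and $Y_n^2=\eta^2+\max_{0\le i\le n}y_i$. For each $n$ and each bounded $G$, except with probability $C\log(2/\eta)e^{-N\eta^2}$,*

$$|\mu_n(G)-\nu(G)|\le C\min\Big\{Y_n\,\nu(G^2)^{1/2}+Y_n^2\|G\|_\infty,\ \ Y_n\|G\|_\infty\Big\}.\tag{8}$$

*Here $C$ is an absolute constant.*

*Proof.* The factor $e^{N\mu_0(\psi)}$ cancels the initial density with respect to $\Pi$, and $\Pi$ is invariant. This gives (7).

Let $\|G\|_\infty=1$ and $|\xi|\le1$, so that $\log\nu(e^{\xi(G-\nu(G))})\le C\xi^2\nu(G^2)$. Apply (7) and Markov's inequality with $W=e^{N\xi(\mu-\nu)(G)}$. Except with probability $e^{-N\eta^2}$, we get

$$\xi\,(\mu_n-\nu)(G)\le Y_n^2+C\xi^2\nu(G^2).$$

Impose this for all $\xi=\pm2^{-j}$ with $\eta/2\le|\xi|\le1$, and choose $|\xi|$ within a factor two of $\min(1,Y_n/\nu(G^2)^{1/2})$. This proves the first bound in (8). The second follows from it if $Y_n\le1$ and is trivial otherwise. ∎

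Every weak neighbourhood of $\nu$ contains one defined by finitely many test functions. We therefore have the following consequence.

(∗) *For each $\delta>0$ there are $c_\delta>0$ and finitely many functions $G$ such that (8) for these functions, together with $Y_n\le c_\delta$, implies $d(\mu_n,\nu)\le\delta$.*

The second lemma identifies the unmagnetized states with a small Dirichlet form. It is in the spirit of the local equilibrium estimates of [13], but uses the symmetry of a correlation function at order $1/N$.

**Lemma 2.** *Along a sequence $N\to\infty$, let $g_N$ be real unit vectors in $L^2(\Pi)$ with $\mathcal E(g_N)\to0$. Suppose they are supported in $\{M\le\delta_N,\ \mu(u)\le C\}$, where $\delta_N\to0$. Then the laws of $\mu$ under $g_N^2\Pi$ are tight. Under any limit law, almost every $\mu$ with no mass at $u=0$ has a Maxwellian momentum distribution of temperature at least $1/(2+\lambda)$.*

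*Proof.* Tightness holds because $\{\mu:\mu(u)\le C\}$ is weakly compact. Write $g=g_N$, and let $\langle\cdot\rangle$ be the average under $g^2\Pi$. If $Q_k\Phi=0$ and $Q_kW=W$, then $\int(Q_kg)^2\,\Phi\cdot W\,d\Pi=0$. Factoring $g^2-(Q_kg)^2$ and using Cauchy–Schwarz gives

$$|\langle\Phi\cdot W\rangle|\le2\|\Phi\|_\infty\|g-Q_kg\|_2\,\langle|W|^2\rangle^{1/2}.\tag{9}$$

For $a\in C_c^\infty(0,\infty)$ set

$$\Phi_k^a=(1-Q_k)\big(a(u_k)s_k\big),\qquad V_a=N^{-1/2}\sum_k\Phi_k^a .$$

The pointwise estimates that follow are uniform on the support of $g$. When rotator $k$ moves, each $b_j$ with $j\ne k$ changes by $\Delta s_k/N$. Hence (4) gives

$$\sqrt N\,\Delta V_a=\Delta\big(a(u_k)s_k\big)-\mu(\mathcal Da)\,\Delta s_k+o(1).$$

In particular $\Delta V_a=O(N^{-1/2})$. For a second test function $\tilde a$ we deduce

$$\sqrt N\,\Phi_k^{\tilde a}\cdot(1-Q_k)V_a=\tilde a(u_k)\big[a(u_k)-\mu(\mathcal Da)\big]+o(1).\tag{10}$$

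Indeed, if $u_k$ is below half the minimum of the support of $\tilde a$, then $\Phi_k^{\tilde a}$ and $\tilde a(u_k)$ both vanish. Otherwise (4) and (5) show that $Q_ks_k$, $Q_k(as_k)$ and $Q_k(\tilde as_k)$ are $o(1)$, and we use $|s_k|=1$.

Let $\phi$ be a Lipschitz function of finitely many averages $\mu(G)$, with $G$ bounded and continuous. It changes by $O(1/N)$ in a move. In the $k$th term of $\langle\phi\,V_{\tilde a}\cdot V_a\rangle$, split

$$\phi V_a=Q_k(\phi V_a)+(1-Q_k)(\phi V_a).$$

The first piece is bounded by $C(1+|V_a|)$. By (9), its total contribution is at most $C\mathcal E(g)^{1/2}(1+\langle|V_a|^2\rangle^{1/2})$. The second piece equals $\phi\,(1-Q_k)V_a+O((1+|V_a|)/N)$, and (10) applies to it. Therefore

$$\langle\phi\,V_{\tilde a}\cdot V_a\rangle=\big\langle\phi\,[\mu(\tilde aa)-\mu(\tilde a)\mu(\mathcal Da)]\big\rangle+o(1)\big(1+\langle|V_a|^2\rangle^{1/2}\big).\tag{11}$$

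Taking $\phi=1$ and $\tilde a=a$ shows that $\langle|V_a|^2\rangle$ is bounded, so the error is $o(1)$.

The left side of (11) is symmetric in $a$ and $\tilde a$. Choosing $\phi=\mu(\tilde a)\mu(\mathcal Da)-\mu(a)\mu(\mathcal D\tilde a)$ therefore gives $\langle\phi^2\rangle\to0$. The left side is also nonnegative when $\tilde a=a$ and $\phi\ge0$. Choosing $\phi=[\mu(a)\mu(\mathcal Da)-\mu(a^2)]_+$ again gives $\langle\phi^2\rangle\to0$. Using a countable dense set of test functions, we find that almost every limiting $\mu$ satisfies

$$\mu(\tilde a)\mu(\mathcal Da)=\mu(a)\mu(\mathcal D\tilde a),\qquad \mu(a)\mu(\mathcal Da)\le\mu(a^2)$$

for all $a,\tilde a$.

Suppose $\mu$ has no mass at $u=0$. The first relation gives a constant $\beta'$ with $\mu(\mathcal Da)=\frac{\beta'}2\mu(a)$ for all $a$. Writing the $u$-marginal as $Fw\,du$, this says that $F'=-\beta'F$ in the sense of distributions. The momenta are thus Maxwellian, with temperature $1/(\lambda+\beta')$. Letting $a\uparrow1$ in the second relation gives $\beta'\le2$. ∎

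We use Lemma 2 through a standard spectral bound. Let $\Omega\subset\{\mu(u)\le C\}$, so that $\Pi(\Omega)\le e^{CN}\pi(e^{-u})^N$. Suppose that $\mathcal E(g)\ge c\|g\|_2^2$ for all $g$ supported in $\Omega$. The transition operator $N^{-1}\sum_kQ_k$ is nonnegative, so its restriction to $L^2(\Omega)$ has norm at most $1-c/N$. If the initial density is at most $A^N$, then

$$\mathbb P(X_0,\dots,X_n\in\Omega)\le e^{C'N-cn/N}.\tag{12}$$

*Proof of Theorem 1(a).* The bounds on the energy and the density are preserved by the chain, so we may take $n_0=0$. Let $\ell(u)=\max(0,-\log u)$. Since $\mu_n(u)\le U$ and $\pi(e^{-u+\ell/4})<\infty$, a large constant $C_1$ gives, for every $n$,

$$\mathbb P(\mu_n(\ell)>C_1)\le A^Ne^{N(U-C_1/4)}\,\pi(e^{-u+\ell/4})^N\le e^{-2N}.$$

Take $\Omega=\{M\le\delta,\ H\le NU,\ \mu(\ell)\le C_1\}$. We claim that the hypothesis of (12) holds for some $\delta,c>0$ and all large $N$.

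If not, there is a sequence as in Lemma 2. By (1) and lower semicontinuity, almost every limiting $\mu$ satisfies $\mu(\ell)\le C_1$ and $2\mu(u)\le2U-1$. It therefore has no mass at $u=0$, and its temperature is below $1/(2+\lambda)$. This contradicts the lemma. Now apply (12) with $n=CN^2$ and $C$ large. ∎

*Proof of Theorem 1(b).* Here $\psi'=\beta=1/(2U-1)-\lambda<2$, and energy conservation gives $y_n=\frac\beta2(M_n^2-M_0^2)$. Fix $\vartheta$ with $\beta_+/2<\vartheta<1$. The inequality $\nu(e^{\xi\cdot s})\le e^{|\xi|^2/4}$, used in finitely many directions, gives $\nu^{\otimes N}(M>x)\le Ce^{-\vartheta Nx^2}$.

For $x>0$ choose $x_0\in(0,x)$ with $\beta_+x^2+|\beta|x_0^2<2\vartheta x^2$. By (7), for every $n$,

$$\mathbb P(M_0\le x_0,\ x<M_n\le x+2/N)\le Ce^{-cN}.$$

Since $M$ moves by at most $2/N$ per step, it stays below $x$ for exponentially many steps, except with exponentially small probability. During that time $y_n\le|\beta|x^2$. Taking $x$ and $\eta$ small, we conclude by (∗). ∎

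## 3. Lifetimes of the quasi-stationary states

### 3.1 The stability criterion

Theorem 1 leaves room below $U_\lambda$ for homogeneous states that last up to order $N$ sweeps. We now identify them.

**Theorem 2.** *Draw the rotators independently from a regular homogeneous state $\nu$. For every sufficiently small $\delta>0$, the following hold with probability tending to one.*

*(a) If $I_\lambda>0$, $I_\lambda\neq1$ and $\nu$ is not Maxwellian, then*

$$cN\le\tau_\delta\le CN .$$

*(b) If $I_\lambda<0$, then both $\tau_\delta$ and $\sigma_\delta$ equal*

$$\frac{\log N}{2|I_\lambda|}+O(\log\log N).$$

The proof shows that the lower bound in (a) fails with probability at most $e^{-cN}$. That bound therefore persists for every initial law with density at most $e^{cN/2}$ relative to $\nu^{\otimes N}$, so the stability is nonlinear. The excluded value $I_\lambda=1$ is away from the threshold, and it cannot occur if $\lambda=0$ and $f$ is single-humped.

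To express the criterion as an energy, let $S=-T\int f'(p)\,dp/p$, where $T=2U-1$ is the variance of $f$. This number depends only on the shape of $f$, and $I_\lambda>0$ is equivalent to

$$U>\frac12+\frac{S}{2(2+\lambda)}.\tag{13}$$

| Profile | $S$ | Threshold, $\lambda=0$ | Threshold, $\lambda=2$ |
|---|---|---|---|
| Maxwellian | $1$ | $3/4$ | $5/8$ |
| Regular profile with Vlasov threshold $0.68$ | $0.72$ | $0.68$ | $0.59$ |
| Water-bag limit of Fermi–Dirac profiles | $1/3$ | $7/12$ | $13/24$ |

The unbiased chain thus reproduces the criterion (2) exactly, whereas the bias $\lambda=2$ halves the threshold temperature. By continuity, Fermi–Dirac profiles realize every $S\in(1/3,1)$. Hence the order $N$ sweeps in Theorem 1(a) is optimal whenever $\frac12+\frac1{6(2+\lambda)}<U<U_\lambda$. For $\lambda=2$ this is the range $13/24<U<5/8$, well below $0.68$.

### 3.2 Stable states

For the upper bound in Theorem 2(a), restrict the initial law to $\{H\le CN\}$, an event whose probability tends to one for large $C$. There its density $e^{-N\mu(\psi)}$ is at most $A^N$ for some $A$. Take $\Omega=\{d(\mu,\nu)\le\delta,\ H\le CN\}$. If the hypothesis of (12) failed for all $\delta$ and $c$, Lemma 2 would force $\nu$ to be Maxwellian. Hence (12) gives $\tau_\delta\le CN$.

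For the lower bound we must keep $y_n$ small for $cN^2$ steps. We follow the pattern of the energy–Casimir method [14]. The chain has no exact Casimir invariants, and we replace them by an approximate submartingale. It is built from the classical adiabatic invariant, the volume enclosed by an energy level [15].

**Step 1: the adiabatic invariant.** Since $I_\lambda\ne1$, we have $\beta\neq0$. Choose $\kappa$ so that $\kappa\beta$ is positive and large; its size is fixed in Step 4. Put

$$\gamma_*=\kappa u-\psi,\qquad \chi=\tfrac12\nu(\gamma_*'\psi')=\tfrac12\big(\kappa\beta-\nu(\psi'^2)\big)>0 .$$

Fix a smooth function $a$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and set $a_r(u)=a(u/r)$. For small $r$, define $\gamma$ by $\gamma'=a_r\gamma_*'$ and $\gamma=\gamma_*$ on $[2r,\infty)$. Then $\gamma-\gamma_*=O(r)$, and this difference is supported on a set of $\nu$-measure $O(\sqrt r)$. Constants denoted by $C$ or implied by $O(\cdot)$ are independent of $r$ unless they carry it as a subscript.

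For $|b|\le r/8$ and $h\ge r/2$, define $J(h,b)$ by $\pi\{u\le J\}=\pi\{h_b\le h\}$, that is,

$$\int_0^Jw=\overline{\int_0^{h+b\cdot s'}w}.$$

Clearly $|J-h|\le|b|$. Set $\Gamma_b(z)=\gamma(J(h_b(z),b))$ if $h_b(z)\ge r/2$, and $\Gamma_b(z)=\gamma(0)$ otherwise. This function is constant on $\{u\le3r/4\}$, so the separatrix does not affect it and it is smooth. It satisfies $\Gamma_0=\gamma$ and $P_b\Gamma_b=\Gamma_b$. With $\nabla$ acting on $b$,

$$\nabla\Gamma_b(z)=\gamma'(J)\ \overline{(s'-s)\,\frac{w(h+b\cdot s')}{w(J)}},\qquad h=h_b(z).$$

On the relevant range, $\gamma''$ and $(\log w)'$ are $O(1/r)$. Therefore

$$P_b\nabla\Gamma_b=0,\qquad\nabla\Gamma_b=-\gamma'(u)\,s+O(|b|/r),\qquad\|\nabla^2\Gamma_b\|_\infty\le C/r .\tag{14}$$

The same formula and (3) show that $P_{b'}\Gamma_b$, $\nabla^2\Gamma_b$ and $P_{b'}\nabla^2\Gamma_b$ are $C_r$-Lipschitz in $(b,b')$, uniformly in $z$, for $|b|,|b'|\le r/8$.

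**Step 2: convexity.** Put

$$\rho=r^{9/8},\qquad\eta=r^{5/4},\qquad R=C_1\rho,$$

with $C_1$ fixed below. Let $F=e^{-\psi}$ and $|b|,|b'|\le R$. By (14), $\int\nabla\Gamma_b\,F(h_b)\,d\pi=0$. Differentiating in $b$ gives

$$\int\nabla^2\Gamma_b\,F(h_b)\,d\pi=\int\nabla\Gamma_b\otimes s\;F'(h_b)\,d\pi=\tfrac12\nu(\gamma'\psi')\,\mathrm{Id}+O(R/r).$$

On the support of $\nabla^2\Gamma_b$, both $F(h_b)$ and $P_{b'}F$ equal $F(u)(1+O(R))$. Moreover, $P_{b'}$ is symmetric for $\pi$, and $\frac12\nu(\gamma'\psi')=\chi+O(\sqrt r)$. Hence $\nu(\nabla^2\Gamma_b)$ and $\nu(P_{b'}\nabla^2\Gamma_b)$ both equal $\chi\,\mathrm{Id}+O(r^{1/8})$.

Impose (8), for all $n\le N^2$, on the components of

$$s,\qquad\psi's,\qquad(\gamma'-\gamma_*')s,\qquad\gamma-\gamma_* .$$

Impose it also on the functions in (∗), and on a finite $r^{1/8}$-net, in the supremum norm, of the functions $\nabla^2\Gamma_b$ and $P_{b'}\nabla^2\Gamma_b$. For fixed $r$ the excluded event has probability at most $e^{-cN}$.

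Let $n_*$ be the first step with $Y_n>\rho$. Since $y_n$ changes by $O(1/N)$ per step, $Y_n\le2\rho$ for $n\le n_*$. For $n\le\min(n_*,N^2)$, estimate (8) gives $M_n\le C\rho$. We choose $C_1$ so that $m_n$ and $2m_n/\beta$ lie in the ball of radius $R$. For the same $n$ and all $|b|,|b'|\le R$,

$$\mu_n(\nabla^2\Gamma_b)=\chi\,\mathrm{Id}+O(r^{1/8}),\qquad\mu_n(P_{b'}\nabla^2\Gamma_b)=\chi\,\mathrm{Id}+O(r^{1/8}).\tag{15}$$

Call a configuration *good* if $M\le R$ and both families of matrices in (15) are at least $\frac\chi2\mathrm{Id}$. For small $r$, all the configurations just considered are good.

**Step 3: an approximate submartingale.** Define

$$\Lambda(\mu)=\min_{|b|\le R}\mu(\Gamma_b),\qquad \Lambda_n=\Lambda(\mu_n).$$

At a good configuration with minimizer $b_*$, strong convexity gives

$$\mu(\Gamma_b)\ge\Lambda(\mu)+\frac\chi4|b-b_*|^2\qquad(|b|\le R).\tag{16}$$

The function $b\mapsto\mu(P_m\Gamma_b)$ is also convex, and by (14) it is stationary at $b=m$. Thus

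$$\mu(P_m\Gamma_{b_*})\ \ge\ \mu(P_m\Gamma_m)=\mu(\Gamma_m)\ \ge\ \mu(\Gamma_{b_*})+\frac\chi4|m-b_*|^2 .\tag{17}$$

Let $\Delta=\Gamma_{b_*}(z_k')-\Gamma_{b_*}(z_k)$ be the change at the updated rotator. By (17) and $|b_k-m|=1/N$, its conditional mean satisfies

$$\mathbb E\Delta\ge\frac\chi4|m-b_*|^2-\frac{C_r}N .$$

The move conserves $\Gamma_{b_k}$, and $\nabla\Gamma_b$ is bounded. Hence $|\Delta|\le C(|m-b_*|+1/N)$. Finally, (16) gives

$$\Lambda_{n+1}-\Lambda_n\ge\min_b\Big\{\frac\chi4|b-b_*|^2+\frac{\Delta-C|b-b_*|}N\Big\}\ge\frac\Delta N-\frac C{N^2}.$$

Use $e^{-x}\le1-x+x^2$ for $|x|\le1$. For a small constant $\vartheta>0$, the last three estimates imply that at good configurations

$$\mathbb E\big[e^{-\vartheta N(\Lambda_{n+1}-\Lambda_n)}\,\big|\,X_n\big]\le e^{C_r/N}.$$

Stop the chain at the first configuration that is not good. By the maximal inequality for supermartingales, $\Lambda_0-\Lambda_n$ exceeds $\rho^2/4$ within $c_rN^2$ steps with probability at most $\exp(-\vartheta N\rho^2/4+C_rc_rN)$. Take $c_r\le1$ small. Except with exponentially small probability,

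$$\Lambda_0-\Lambda_n\le\rho^2/4\qquad\text{for } n\le\min(n_*,c_rN^2).\tag{18}$$

**Step 4: closing the estimate.** Consider $n$ in the range of (18). By (8),

$$(\mu_n-\mu_0)(\gamma-\gamma_*)=O(\rho r^{5/4})=O(r^{1/8}\rho^2).$$

Since $Y_0=\eta=r^{1/8}\rho$, we have $M_0=O(\eta)$. Convexity also gives $\mu_0(\gamma)-\Lambda_0\le R|\mu_0(\gamma's)|=O(r^{1/8}\rho^2)$. Now use $\psi=\kappa u-\gamma_*$ and energy conservation, $\mu_n(u)-\mu_0(u)=\frac12(M_n^2-M_0^2)$. We obtain

$$y_n\le\frac\kappa2M_n^2+\Lambda_0-\mu_n(\gamma)+O(r^{1/8}\rho^2).$$

Let $v=\mu_n(\psi's)$. By (8), $|v|\le C_2\rho$ with $C_2$ independent of $\kappa$ and $r$, and $\mu_n(\gamma's)=\kappa m_n-v+O(\rho r^{1/4})$. For $|b|\le R$, Taylor's formula and (15) give

$$\mu_n(\gamma)-\Lambda_n\ge\mu_n(\Gamma_0-\Gamma_b)=b\cdot(\kappa m_n-v)-\frac\chi2|b|^2+O(r^{1/8}\rho^2).$$

Choose $b=2m_n/\beta$. Since $2\chi\le\kappa\beta$ and $I_\lambda>0$,

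$$\frac\kappa2M_n^2-b\cdot(\kappa m_n-v)+\frac\chi2|b|^2\le-\frac{\kappa I_\lambda}\beta M_n^2+\frac2\beta\,m_n\cdot v\le\frac{|v|^2}{\kappa\beta I_\lambda}.$$

We fix $\kappa$ at the outset so that $\chi>0$ and $\kappa\beta I_\lambda\ge4C_2^2$, and then take $r$ small. Together with (18), the preceding inequalities give

$$y_n\le\rho^2/2+O(r^{1/8}\rho^2).$$

Hence $Y_n<\rho$ throughout the range of (18), which forces $n_*>c_rN^2$. Taking $r$ so small that also $\rho\le c_\delta$, statement (∗) gives $\tau_\delta\ge c_rN$. This proves Theorem 2(a). ∎

### 3.3 Unstable states

Put $\alpha=-I_\lambda>0$, $L=\log N$ and $\eta=L/\sqrt N$. Write $m(t)$, $M(t)$ and $Y(t)$ for the values at step $Nt$, and consider only $t\le L^2$. In Steps 1 and 2 we discard polynomially many events, each of probability at most $e^{-cL^2}$. In particular we impose (8), at every step, on $s$, $\psi's$ and the functions in (∗), and on $(1-a_r)s$ and $\mathcal Da_r$ for all dyadic $r\in[1/N,1]$.

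**Step 1: $Y$ is controlled by $M$.** Let $\tilde\psi=\psi-\psi'(0)u$, so that $|\tilde\psi'|\le C\min(u,1)$. Energy conservation gives

$$y_n=\tfrac12\psi'(0)(M_n^2-M_0^2)+\mu_n(\tilde\psi)-\mu_0(\tilde\psi).$$

A step changes $N\mu(\tilde\psi)$ by $\Delta=\tilde\psi'(u_k)\,b_k\cdot(s_k'-s_k)+O(|b_k|^2)$. By (5),

$$\mathbb E[e^\Delta\mid X_n]\le\exp\big(-m_n\cdot\mu_n(\tilde\psi's)+CM_n^2+C/N\big).$$

Apply the maximal inequality to the corresponding supermartingale, and use $M_i+|\mu_i(\tilde\psi's)|\le CY_i$. We get

$$\mu_n(\tilde\psi)-\mu_0(\tilde\psi)\le C\eta^2+\frac{CY_n}N\sum_{i<n}M_i .$$

Solving the resulting quadratic inequality for $Y$ gives

$$Y(t)\le C\Big(\eta+\max_{t'\le t}M(t')+\int_0^tM\Big).\tag{19}$$

**Step 2: linear growth.** The drift of $m$ is singular near $u=0$, so we follow $q_n=\mu_n(a_rs)$ instead. By (8),

$$|m_n-q_n|\le C(r^{1/4}Y_n+Y_n^2),\qquad\mu_n(\mathcal Da_r)=\frac\beta2+O(\sqrt r+Y_n/r).\tag{20}$$

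For $|b|\le r/8$, each derivative in (3) costs a factor $O(1/r)$. Thus (4) gives $P_b(a_rs)=(\mathcal Da_r)\,b+O(|b|^2/r^2)$. Whenever $Y_n\le cr$, it follows that

$$N\,\mathbb E[q_{n+1}-q_n\mid X_n]=-q_n+\frac1N\sum_kP_{b_k}(a_rs)(z_k)=\alpha q_n+O\big(r^{1/4}Y_n+Y_n^2/r^2\big).\tag{21}$$

The martingale part of $q_n$ has increments $O(1/N)$. By Azuma's inequality it changes by at most $C\eta$ over any interval of at most one sweep, simultaneously for all dyadic $r$.

Let $0\le t'-t\le1$ and $Y(t')\le c$, and choose $r$ within a factor two of $Y(t')^{4/9}$. Then (20), (21) and Gronwall's inequality give

$$|m(t')-e^{\alpha(t'-t)}m(t)|\le C\big(\eta+Y(t')^{10/9}\big).$$

We iterate this from a time $t_0$ to a time $t$. Suppose that $Y(t')\le Be^{\alpha(t'-t_0)}+C\eta L^3$ on $[t_0,t]$, and that $Be^{\alpha(t-t_0)}\le c$. Since $(\eta L^3)^{10/9}=o(\eta)$, summing the geometric series gives

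$$\big|e^{-\alpha(t-t_0)}m(t)-m(t_0)\big|\le C\eta+CB\big(Be^{\alpha(t-t_0)}\big)^{1/9}.\tag{22}$$

**Step 3: the lower bound.** We have $M(0)\le C\eta$. Suppose that $M(t')\le2C_3\eta e^{\alpha t'}$ on $[0,t]$. By (19), we may apply (22) with $t_0=0$ and $B=CC_3\eta$. If $C_3$ is large and $\eta e^{\alpha t}$ is below a small constant, this improves the bound to $M(t)\le C_3\eta e^{\alpha t}$. As $M$ moves by at most $2/N$ per step, induction on the steps gives

$$Y(t)\le C\eta e^{\alpha t}\qquad\text{as long as }\eta e^{\alpha t}\le c.\tag{23}$$

By (∗), $\tau_\delta\ge L/(2\alpha)-O(\log L)$.

**Step 4: the upper bound.** Let $t_1=\lceil3\alpha^{-1}\log L\rceil$, and fix a dyadic $r$ of order $N^{-2/9}$. On $[0,t_1]$ we have $Y\le C\eta L^3$. The difference $m-q$ and the error in (21) are then $O(N^{-5/9}L^C)$. If $\xi_n$ are the martingale increments of $q_n$, it follows that

$$\sqrt N\,e^{-\alpha t_1}m(t_1)=\sqrt N\,q_0+\sqrt N\sum_{n<Nt_1}(1+\alpha/N)^{-n-1}\xi_n+o(1).$$

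By (23) and (∗), $\mu_n\to\nu$ in probability, uniformly on this interval. The old and new angles of the updated rotator are therefore asymptotically independent and uniform. So the conditional covariance of $N\xi_n$ tends to $\mathrm{Id}$.

Regard the $N$ independent terms of $\sqrt Nq_0$ as the first increments of the martingale. All increments are $O(N^{-1/2})$, and their conditional covariances sum in the limit to $(\frac12+\frac1{2\alpha})\mathrm{Id}$. By the martingale central limit theorem [16], the sum converges to a centred Gaussian with this covariance. Hence $M(t_1)\ge L\eta$ with probability tending to one.

Suppose now that $M(t')\le2M(t_1)e^{\alpha(t'-t_1)}$ on $[t_1,t]$. By (19) and (23), we may apply (22) with $t_0=t_1$ and $B=CM(t_1)$. This gives

$$\big|e^{-\alpha(t-t_1)}m(t)-m(t_1)\big|\le\tfrac12M(t_1),$$

provided $M(t_1)e^{\alpha(t-t_1)}\le c_1$ for a small constant $c_1$. The assumed bound therefore propagates, and $M$ exceeds $c_1/3$ by the time

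$$t_1+\frac1\alpha\log\frac{c_1}{M(t_1)}\le\frac L{2\alpha}+O(\log L).$$

Since $\tau_\delta\le\sigma_\delta$, Theorem 2(b) follows for $\delta\le c_1/3$. ∎

## 4. Conclusions

We have turned the constant-energy Monte Carlo test of [6], in its heat-bath form, into exact statements about the $N$-rotator chain.

In the first part we found the limiting energy $U_\lambda$, equal to $5/8$ for the bias used in [6]. Above it the homogeneous Maxwellian lasts exponentially long. Below it no state of bounded density stays unmagnetized for more than order $N$ sweeps.

In the second part we showed that the threshold of an individual quasi-stationary state is given by (13). Unstable states decay after $\log N/(2|I_\lambda|)$ sweeps, and stable non-Maxwellian ones after a time of exact order $N$. Agreement with the Vlasov criterion is exact for the unbiased chain, while a positive bias lowers the threshold. In contrast with the three-body collisions of [11], these energy-conserving random moves sustain quasi-stationary states with algebraically growing lifetimes.

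The marginal case $I_\lambda=0$, the lower bound at $I_\lambda=1$, and the extension of Theorem 2 to compactly supported profiles remain open.
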